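\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem{nb}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cM}{\mathcal M}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\cR}{\mathcal R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\e}{\varepsilon}
\newcommand{\n}{\mathbf n}
\allowdisplaybreaks

\title{\bf The blow-up rate at every blow-up point for wave equations with a logarithmic nonlinearity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study blow-up solutions of
$$\partial_t^2u-\Delta u=|u|^{p-1}u\log^a(2+u^2),\qquad x\in\R^N,$$
with no assumption on the blow-up point. For every $N\ge1$, every subconformal $p>1$ and every $a\in\R$, the solution is bounded above and below by the ODE rate on the backward hyperboloids of any blow-up point, characteristic or not. An upper bound at every point also holds at the conformal exponent when $a<0$. At the other endpoint, $p=1$ and $a>2$, we show in every dimension that characteristic points do not exist, and we find the exact asymptotics of the logarithm of the energy norm.
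\end{abstract}

\section{Introduction}

We are interested in the singularities of real solutions of
\begin{equation}\label{eq}
\left\{\begin{array}{l}
\partial_t^2u=\Delta u+f(u),\qquad f(u)=|u|^{p-1}u\log^a(2+u^2),\\[1mm]
(u,\partial_tu)(0)\in H^1_{loc,u}(\R^N)\times L^2_{loc,u}(\R^N),
\end{array}\right.
\end{equation}
where the subscript means that the norms on unit balls are uniformly bounded. Let $p_c=1+\frac4{N-1}$ be the conformal exponent, with $p_c=\infty$ if $N=1$. We consider three ranges:
\begin{itemize}
\item[(S)] $1<p<p_c$ and $a\in\R$;
\item[(C)] $N\ge2$, $p=p_c$ and $a<0$;
\item[(L)] $p=1$ and $a>2$.
\end{itemize}
Together they contain all the nonlinearities in \eqref{eq} that grow more slowly than the conformal power and for which the ODE $v''=f(v)$ has blow-up solutions.

A blow-up solution is defined on a domain $D=\{0\le t<T(x)\}$, where $T$ is $1$-Lipschitz and $\bar T=\inf T>0$ (see Alinhac \cite{Al}). The graph $\Gamma$ of $T$ is the blow-up graph. A point $x_0$ is \emph{non-characteristic} if, for some $\delta_0<1$,
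\begin{equation}\label{nonchar}
T(x)\ge T(x_0)-\delta_0|x-x_0|\quad\text{for $x$ near $x_0$},
\end{equation}
and \emph{characteristic} otherwise.

For the pure power ($a=0$) with $1<p\le p_c$, Merle and Zaag \cite{MZ1,MZ2,MZ3} proved that the rate at non-characteristic points is that of the ODE, using the Lyapunov functional of Antonini and Merle \cite{AM}. Upper bounds inside the backward cone of an arbitrary point are in \cite{MZ3} and in Killip, Stovall and Vi\c san \cite{KSV}. Characteristic points do occur \cite{MZ4,MZ5}, although Caffarelli and Friedman \cite{CF} excluded them for nonnegative nonlinearities and $N\le3$, under assumptions on the data.

When $a\ne0$, scaling is lost. Hamza and Zaag obtained the ODE rate in the range (S) at non-characteristic points, first for $N=1$ \cite{HZ1} and then for all $N$ \cite{HZ2}. At the same points, Roy and Zaag \cite{RZ} treated a $\log\log$ factor and Hamza \cite{H} treated the range (C). These proofs use a covering argument that requires \eqref{nonchar}, and characteristic points are left open in \cite{HZ1,H}. To our knowledge, the only result at such points is the recent upper bound of Hamza and Zaag \cite{HZ3}, for $N=1$, $p>1$ and $a<0$. None of these works covers (L).

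In this paper we remove \eqref{nonchar} in all three ranges. For $p>1$, a solution of the ODE that blows up at time $T$ is equivalent to a multiple of $\psi(T-t)$ \cite[Lemma A.2]{HZ1}, where
$$\psi(\tau)=\tau^{-\frac2{p-1}}|\log\tau|^{-\frac a{p-1}}.$$
We evaluate $\psi$ at the proper time to the blow-up point. For $P=(x_0,T_0)$ and $Q=(x,t)$, set
$$\tau(Q,P)=\sqrt{(T_0-t)^2-|x-x_0|^2}\quad\text{if }|x-x_0|\le T_0-t,$$
and $\tau(Q,P)=0$ otherwise. Let $\Sigma_\tau(P)=\{Q:\ t\ge0,\ \tau(Q,P)=\tau\}$. Our similarity variables $(z,s)$ are given by
\begin{equation}\label{var}
x=x_0+\tau z,\qquad t=T_0-\tau\sqrt{1+|z|^2},\qquad \tau=e^{-s}.
\end{equation}
We regard $z$ as a point of the hyperbolic space $\HH^N$ (a line if $N=1$), with volume and gradient
$$d\mu=(1+|z|^2)^{-1/2}dz,\qquad |\nabla_\HH w|^2=|\nabla_zw|^2+(z\cdot\nabla_zw)^2.$$
We also write $\partial u=(\partial_tu,\nabla u)$. In the three theorems below, $u$ is an arbitrary blow-up solution of \eqref{eq}.

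\begin{thm}[Two-sided blow-up rate at every point]\label{t1}
Assume {\rm(S)}. Let $x_0\in\R^N$ and $P=(x_0,T(x_0))$. There is a constant $K$, locally uniform in $x_0$, such that
\begin{equation}\label{main1}
\frac1K\le\liminf_{\tau\to0}\frac1{\psi(\tau)^2}\int_{\Sigma_\tau(P)}u^2\,d\mu
\le\sup_{0<\tau\le1/K}\frac1{\psi(\tau)^2}\int_{\Sigma_\tau(P)}u^2\,d\mu\le K,
\end{equation}
and, for almost every $\tau\in(0,1/K]$,
\begin{equation}\label{main1b}
\int_{\Sigma_\tau(P)\cap\{t\ge\bar T/2\}}\big((\partial_su)^2+|\nabla_\HH u|^2\big)\,d\mu\le K\psi(\tau)^2.
\end{equation}
\end{thm}

For $N=1$, Sobolev's inequality turns this into the pointwise bound $|u|\le K\psi(\tau)$ on $\Sigma_\tau(P)$. On sections of constant time we have the following estimate, which includes the conformal exponent.

\begin{thm}[Upper bound at fixed time]\label{t2}
Assume {\rm(S)} or {\rm(C)}. Let $x_0\in\R^N$ and $0<\vartheta<1$. There is a constant $K$, locally uniform in $x_0$, such that for $0<r=T(x_0)-t\le1/K$,
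\begin{equation}\label{main2}
\frac1{r^N}\int_{B(x_0,\vartheta r)}\big(u^2+r^2|\partial u|^2\big)(x,t)\,dx\le K\psi(r)^2.
\end{equation}
If $x_0$ is non-characteristic, \eqref{main2} also holds with $\vartheta=1$ and $K$ depending on $x_0$.
\end{thm}

\begin{thm}[The case $p=1$]\label{t3}
Assume {\rm(L)}.

{\rm(i)} On every ball, $T$ has Lipschitz constant strictly less than $1$. In particular, there are no characteristic points.

{\rm(ii)} Let $x_0\in\R^N$ and $\displaystyle\delta=\limsup_{x\to x_0}\frac{T(x_0)-T(x)}{|x-x_0|}$. Then $0\le\delta<1$ and, as $r=T(x_0)-t\to0^+$,
\begin{equation}\label{main3}
\log\int_{B(x_0,r)}\big(u^2+|\partial u|^2\big)(x,t)\,dx\ \sim\ \Big(\frac{1+\delta}{1-\delta}\Big)^{\frac1{a-2}}\big((a-2)r\big)^{-\frac2{a-2}}.
\end{equation}
\end{thm}

\begin{nb}
The last assertion of Theorem \ref{t2} is the upper bound of \cite{HZ1,HZ2,H}. The matching lower bound at non-characteristic points comes from the Cauchy theory, as explained in \cite{HZ1}. That argument needs \eqref{nonchar}, whereas the lower bound in \eqref{main1} does not. The estimate of \cite{HZ3} is a weighted one on sections of constant time. It agrees with \eqref{main2} inside the cone. Near the boundary of the cone it uses a different norm from Theorem \ref{t1}, and we do not reprove it.
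\end{nb}

\begin{nb}
The condition $p<p_c$ in Theorem \ref{t1} is sharp: for $p\ge p_c$, the quotient in \eqref{main1} is unbounded even for solutions independent of $x$. We do not settle whether \eqref{main2} holds at every point when $p=p_c$ and $a>0$, or when $p>p_c$; see \cite{KSV,HZ4} for weaker bounds for superconformal powers. In the range (C) we prove only the upper bound.
\end{nb}

Let us describe the method. In the variables \eqref{var}, equation \eqref{eq} becomes a damped Klein--Gordon equation on $\HH^N$. Such coordinates are classical in the study of global solutions \cite{Ta,SS}, and the hyperbolic variable is used for $N=1$ in \cite{MZ4}. Their advantage here is that Sobolev's inequality holds on all of $\HH^N$ without any degenerate weight, so no covering is needed. We can then follow the scheme of \cite{HZ1}: first a polynomial bound, then a Lyapunov functional made of the energy and a multiple of $s^{-3/2}\int w\,\partial_sw$. The lower bound is obtained by placing the vertex slightly above $\Gamma$.

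In the range (C), the main error term has a good sign, as observed for $a<0$ in \cite{HZ3}, but the damping is weak. We recover coercivity by averaging over the vertex. Averaged Lyapunov functionals also appear in \cite{KSV}.

In the range (L), a weight of Carleman type gives a sharp upper bound. We then show that large values of $u$ can be traced back along nearly straight timelike lines. Together, these facts force $\Gamma$ to be spacelike.

Section \ref{s2} contains the energy identities. Theorems \ref{t1}, \ref{t2} and \ref{t3} are proved in Sections \ref{s3}, \ref{s4} and \ref{s5}. Elementary estimates on $f$ are in the appendix.

Throughout, \emph{vertices} $P=(x_0,T_0)$ range over a fixed large compact subset of $\{T_0\ge3\bar T/4\}$. The constants $c,C>0$ depend only on $N,p,a$. The constant $K$ may also depend on $u$ and on this compact set, but not on $P$. We write $X\asymp Y$ if $cY\le X\le CY$, and
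$$F(u)=\int_0^uf,\qquad L(u)=|u|^{p-1}\log^a(2+u^2).$$

\section{Energy identities in similarity variables}\label{s2}

When $p<p_c$, fix $\bar p\in(p,p_c)$. Put $q=\frac{2N}{N-1}$ if $N\ge2$, and $q=2\bar p$ if $N=1$. We use two standard facts from the energy subcritical Cauchy theory (see \cite{GV,Ka} and \cite[Section 2]{KSV}).
\begin{itemize}
\item[(F1)] Locally in $D$, $(u,\partial_tu)$ is continuous in time with values in $H^1\times L^2$, and the local conservation laws of energy and momentum hold in the sense of distributions.
\item[(F2)] Let $p<p_c$ and $\eta>0$. There is $\e_\eta>0$ with the following property. If $0<r\le1$, $\overline{B(x,(1+\eta)r)}\times\{t\}\subset D$ and
$$r^{\frac4{\bar p-1}-N}\int_{B(x,(1+\eta)r)}\big(u^2+r^2|\partial u|^2\big)(t)\le\e_\eta,$$
then $T(x)>t+r$.
\end{itemize}
Fact (F2) is small data existence on a fixed time interval, combined with finite speed of propagation. Indeed, after the scaling associated with the power $\bar p$, the nonlinearity $g$ satisfies $g(0)=0$ and $|g'(v)|\le C(1+|v|^{\bar p-1})$, uniformly in $r\le1$.

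\subsection{The equation on the hyperbolic space}

For a vertex $P$, let $\tau_*=e^{-s_*}=\max_{Q\in\Gamma}\tau(Q,P)$. Then $\Sigma_\tau=\Sigma_\tau(P)$ is a compact subset of $D$ for $\tau>\tau_*$, and $\tau_*=0$ exactly when $P\in\overline D$. In the variables \eqref{var},
\begin{gather*}
\partial_t^2-\Delta=\partial_\tau^2+\frac N\tau\partial_\tau-\frac1{\tau^2}\Delta_\HH,\qquad
\partial_s=(T_0-t)\partial_t-(x-x_0)\cdot\nabla,\\
dx\,dt=\tau^{N+1}d\mu\,ds,\qquad d\mu=\tau^{1-N}(T_0-t)^{-1}dx\ \text{ on }\Sigma_\tau.
\end{gather*}
Each of the quantities $\tau^2|\partial u|^2$ and $(\partial_su)^2+|\nabla_\HH u|^2$ is at most $C(T_0-t)^2\tau^{-2}$ times the other.

Let $\chi(t)$ be smooth and nondecreasing, equal to $0$ for $t\le\bar T/4$ and to $1$ for $t\ge\bar T/2$. Given a smooth function $\phi(s)>0$, set
\begin{gather*}
w=\frac{\chi u}\phi,\qquad \beta=\frac{\phi'}\phi,\qquad \alpha=\beta-\frac{N-1}2,\qquad m=\alpha^2+\alpha',\\
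V=\tau^2L(u),\qquad G=\tau^2\phi^{-2}\chi^2F(u),\qquad \Theta=(2+2\beta)G-\beta Vw^2,
\end{gather*}
with $w$ and $G$ extended by zero to $t<0$. By Lemma \ref{lA1}, $G\asymp Vw^2$. For $s<s_*$, the function $w(s)$ has compact support in $\HH^N$, and
\begin{equation}\label{eqw}
w_{ss}+2\alpha w_s-\Delta_\HH w-\tfrac{(N-1)^2}4w+mw=Vw+\tau^2\phi^{-1}(2\chi'u_t+\chi''u).
\end{equation}
Let $\|\cdot\|$ be the norm of $L^2(\HH^N)$, and recall that
$$A(w):=\|\nabla_\HH w\|^2-\tfrac{(N-1)^2}4\|w\|^2\ge0.$$
We introduce
\begin{gather*}
E=\frac12\|w_s\|^2+\frac12A(w)+\frac m2\|w\|^2-\int G\,d\mu,\\
J=\int ww_s\,d\mu+\alpha\|w\|^2,\qquad \cN=\|w_s\|^2+\|w\|_{H^1(\HH^N)}^2.
\end{gather*}
These quantities are defined for almost every $s<s_*$.

\begin{lem}\label{lid}
The functions $E$ and $J$ agree almost everywhere with locally absolutely continuous functions, with which we identify them, and
\begin{align}
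E'&=-2\alpha\|w_s\|^2+\frac{m'}2\|w\|^2+\int\Theta\,d\mu+\cR_1,\label{dE}\\
J'&=\|w_s\|^2-A(w)-\alpha^2\|w\|^2+\int Vw^2d\mu+\cR_2,\label{dJ}
\end{align}
where
\begin{align*}
\cR_1&=\frac{\tau^2}{\phi^2}\int\Big[(2\chi'u_t+\chi''u)\big(\partial_s(\chi u)-\beta\chi u\big)+(T_0-t)\chi\chi'\big(uf(u)-2F(u)\big)\Big]d\mu,\\
\cR_2&=\frac{\tau^2}{\phi^2}\int(2\chi'u_t+\chi''u)\chi u\,d\mu.
\end{align*}
The same holds with $\chi$ replaced by any smooth function of $t$ that vanishes for $t\le\bar T/4$.
\end{lem}

\begin{proof}
Multiply \eqref{eqw} by $w_s$ and by $w$, integrate, and use
$$Vww_s=\partial_sG+\Theta+\tau^2\phi^{-2}(T_0-t)\chi\chi'\big(uf(u)-2F(u)\big).$$
Against a test function of $s$, this amounts to multiplying \eqref{eq} by $Xu+hu$, where the vector field $X$ and the function $h$ are smooth and compactly supported in the interior of $D$. This is legitimate by (F1).
\end{proof}

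The terms due to the cut-off are controlled by
$$k_0(s)=\frac{\tau^2}{\phi^2}\int_{\Sigma_\tau\cap\{t\le\bar T/2\}}\big(u^2+|\partial u|^2+uf(u)\big)d\mu.$$
Indeed, for every vertex, even one above $\Gamma$,
\begin{equation}\label{k0}
|\cR_1|+|\cR_2|+\int_{t\le\bar T/2}(G+|\Theta|)\,d\mu\le K(1+|\beta|)k_0,\qquad\int\phi^2\tau^{N-1}k_0\,ds\le K.
\end{equation}

We shall also need trace inequalities. From $|\partial_s|w|^q|\le q|w|^{q-1}|w_s|$ and the embedding $H^1\subset L^{2q-2}$ in dimension $N+1$, the norms $\|w\|$ and $\|w\|_{L^q}$ are continuous in $s$, and
\begin{equation}\label{trace}
\sup_{[s,s+1]}\big(\|w\|^2+\|w\|_{L^q}^2\big)\le C\int_s^{s+1}\cN.
\end{equation}
The same argument in the variables $(x,t)$, along vertical segments, gives
\begin{equation}\label{trace2}
\int_{\Sigma_\tau\cap\{t\le\bar T/2\}}(1+|u|^q)\,d\mu\le K\tau^{1-N}.
\end{equation}

\subsection{Vertices below and above the blow-up graph}

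\begin{lem}\label{lbelow}
If $P\in D$, then $\int_{\Sigma_\tau}u^2d\mu\le C_P\,s\,\tau^{1-N}$ for $s\ge1$, where $C_P$ may depend on $u$ and $P$.
\end{lem}

\begin{proof}
The closed backward cone of $P$ is a compact subset of $D$. Hence $\int_{\Sigma_\tau}|u|^qdx\le C_P$ as above, and $u$ is bounded in the cone if $N=1$. Apply H\"older's inequality, noting that $(T_0-t)^{-1}=(\tau^2+|x-x_0|^2)^{-1/2}$ has norm $O(s^{1/N})$ in $L^N(\Sigma_\tau,dx)$.
\end{proof}

\begin{lem}\label{labove}
If $1\le p<p_c$ and $P\notin\overline D$, then $\cN$ is not essentially bounded as $s\uparrow s_*$.
\end{lem}

\begin{proof}
The hyperboloid $\Sigma_{\tau_*}$ is spacelike and contains a point $(x_1,T(x_1))$. Hence there are $\eta,C'>0$ such that, for small $r$, the set
$$\{r\le T(x_1)-t\le2r,\ |x-x_1|\le(1+\eta)(T(x_1)-t)\}$$
lies in $\{\tau_*<\tau<\tau_*+C'r\}$. If $\cN$ were bounded, the integral of $|\partial u|^2+|u|^{\bar p+1}$ over this set would be $O(r)$, and so it would be $O(1)$ over one of its time sections. On that section, the quantity in (F2) is
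$$O\big(r^{\frac4{\bar p-1}+2-N}+r^{\frac4{\bar p-1}-\frac{2N}{\bar p+1}}\big).$$
Both exponents are positive, so for small $r$, (F2) gives the contradiction $T(x_1)>T(x_1)$.
\end{proof}

\section{Proof of Theorem \ref{t1}}\label{s3}

We assume (S) and take $\phi(s)=\psi(e^{-s})$, for $s\ge S$ with $S=S(N,p,a)$ large. Then
$$\alpha=\alpha_0-\frac a{(p-1)s},\qquad\alpha_0=\frac2{p-1}-\frac{N-1}2>0,$$
so that $A(w)+m\|w\|^2\asymp\|w\|_{H^1}^2$. We first derive differential inequalities, then the upper bounds, and finally the lower bound.

\subsection{Energy estimates}

Let $\cM=\cN+\int G\,d\mu$ and $k=Kk_0$. By \eqref{k0}, $\int_s^\infty k\le Ke^{-cs}$. From \eqref{dJ},
\begin{align*}
J'+\frac{p+3}2E={}&\frac{p+7}4\|w_s\|^2+\frac{p-1}4\big(A(w)+\alpha^2\|w\|^2\big)+\frac{p+3}4\alpha'\|w\|^2\\
&+\int\Big(Vw^2-\frac{p+3}2G\Big)d\mu+\cR_2.
\end{align*}
In $\{t\ge\bar T/2\}$ we use Lemma \ref{lA2}, with $j$ large. Where $|w|\le s^{-j}$, it gives $G+|\Theta|\le Cs^{-4}w^2$. Elsewhere it gives $|\Theta|\le CG/s$ and $Vw^2-\frac{p+3}2G\ge cG$. Therefore, for some $c_0>0$,
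\begin{gather}
|E|+|J|\le C\cM,\qquad J'\ge c_0\cM-\frac{p+3}2E-k,\label{iJ}\\
E'\le-\alpha_0\|w_s\|^2+\frac Cs\cM+k.\label{iE}
\end{gather}

Next let $q_1=q/(\bar p-1)$. Since $\bar p<p_c$, we have $q_1>\max(1,N/2)$, and so $\sigma:=N/q_1<2$. In $\{t\ge\bar T/2\}$, Lemma \ref{lA2} gives $V\le\eta+C_\eta|w|^{\bar p-1}$ for every $\eta>0$. On the rest of $\Sigma_\tau$, \eqref{trace2} shows that $V$ has norm at most $K\tau^c$ in $L^{q_1}(d\mu)$. The H\"older and Gagliardo--Nirenberg inequalities on $\HH^N$ now give
\begin{equation}\label{GN}
\int Vw^2d\mu\le\eta\|w\|^2+\big(C_\eta\|w\|_{L^q}^{\bar p-1}+K\tau^c\big)\|w\|^{2-\sigma}\|w\|_{H^1}^\sigma.
\end{equation}
Estimates \eqref{iJ}--\eqref{GN} hold for every vertex and $S\le s<s_*$.

\subsection{A Lyapunov functional and the upper bounds}

\begin{lem}\label{llyap}
Let $P\in D$, and let $\e(s)=C/s$ or $\e(s)=s^{-3/2}$. Suppose that $E'\le\e\cM+k_1$ for $s\ge S$, where $k_1\ge k$ and $\int_S^\infty k_1\le K$. If $S$ is large enough, then for almost every $s\ge S+1$ we have $\cM\le Ks^C$ in the first case, and $\cM\le K$ in the second.
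\end{lem}

\begin{proof}
As the vertex varies in $\overline D$, the sets $\Sigma_\tau$ with $\tau\ge e^{-S-1}$ stay in a fixed compact subset of $D$. We can thus choose $s_1\in[S,S+1]$ with $|E(s_1)|+|J(s_1)|\le K$. Put
$$\cL=E-\frac2{c_0}\e J,\qquad C_1=\frac{p+3}{c_0},\qquad\omega(s)=\exp\Big(C_1\int_{s_1}^s\e\Big).$$
By \eqref{iJ},
\begin{equation}\label{lyap}
\cL'\le-\e\cM+C_1\e\cL+C(\e^2+|\e'|)\cM+2k_1\le C_1\e\cL+2k_1.
\end{equation}
Hence $\cL\le K\omega$ and $E\le K\omega+C\e|J|$. Inserting this in \eqref{iJ}, we get
\begin{equation}\label{J2}
J'\ge\frac{c_0}2\cM+c|J|-K\omega-k_1.
\end{equation}
Integrating $(e^{cs}J)'$ from $s_1$ gives $J\ge-K\omega$. We claim that also
$$J(s)\le\int_s^\infty e^{-c(s'-s)}(K\omega+k_1)(s')\,ds'\le K\omega(s).$$
If the first inequality failed at some $s$, then \eqref{J2} would force $J$ to grow exponentially. This is impossible, because $J=\frac12\frac d{ds}\|w\|^2+\alpha\|w\|^2$ and $\|w\|$ is bounded by Lemma \ref{lbelow}. Note that the size of $C_P$ plays no role here.

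Thus $|J|\le K\omega$ and $E\le K\omega$, and \eqref{J2} yields $\int_s^{s+1}\cM\le K\omega(s)$. By \eqref{trace}, $\|w\|^2+\|w\|_{L^q}^2\le K\omega$. Finally $\cM\le CE+C\int Vw^2d\mu$. Since $\sigma<2$, \eqref{GN} and Young's inequality give $\cM\le K\omega^C$.
\end{proof}

Let $P\in D$. By \eqref{iE} and Lemma \ref{llyap}, $\cN\le Ks^C$. Fix $\eta>0$ with $H^1(\HH^N)\subset L^{\bar p+1+\eta}$. For $j=j(N,p,a)$ large,
$$\int_{\{|w|\ge s^j,\ t\ge\bar T/2\}}|\Theta|\,d\mu\le Cs^{-j\eta}\int|w|^{\bar p+1+\eta}d\mu\le Ks^{-2}.$$
Where $s^{-j}\le|w|\le s^j$ and $t\ge\bar T/2$, Lemma \ref{lA2} gives $|\Theta|\le Cs^{-2}(\log s)G$. After increasing $S$, we can therefore improve \eqref{iE} to
$$E'\le-\alpha_0\|w_s\|^2+s^{-3/2}\cM+k+Ks^{-2}.$$
We apply Lemma \ref{llyap} again and then integrate this inequality, to obtain
\begin{equation}\label{upper}
\operatorname*{ess\,sup}_{s\ge S+1}\cN(s)+\int_{S+1}^\infty\|w_s\|^2ds\le K.
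\end{equation}
The integrals of $\cN$ and $\|w_s\|^2$ over a compact interval of $s<s_*$ depend continuously on $P$, because translations are continuous in $L^2$. Letting $T_0\uparrow T(x_0)$, we get \eqref{upper} for $P\in\Gamma$.

By \eqref{trace2}, the part $t\le\bar T/2$ of $\Sigma_\tau$ contributes $O(e^{-cs})$ to the quotient in \eqref{main1}. This proves \eqref{main1b} and the upper bound in \eqref{main1}.

\subsection{The lower bound}

\begin{lem}\label{llow}
There are $\e_0=\e_0(N,p,a)>0$ and $S_1\le K$ such that, for every vertex $P\in\Gamma$, $\cN(s)\ge\e_0$ for almost every $s\ge S_1$.
\end{lem}

\begin{proof}
First let $P\notin\overline D$, and put $\cL=E+\eta_0J$ with $\eta_0>0$ small and fixed. By \eqref{GN}, the ratio $\cN^{-1}\int Vw^2d\mu$ is as small as we wish when $\|w\|_{L^q}\le\eta_1$ and $s\ge S_1$, provided that $\eta_1$ is small and $S_1$ is large. Under these two conditions, \eqref{dJ} and \eqref{iE} give
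$$\cL\asymp\cN,\qquad\cL'\le2k.$$
Suppose that $\cN<\e_0$ on a subset of $[S_1,s_*)$ of positive measure, and start from a point $s_1$ of this set at which $E$ and $J$ are given by their formulas. As long as $\|w\|_{L^q}\le\eta_1$, we have
$$\|w\|_{L^q}^2\le C\cN\le C\e_0+Ke^{-cS_1}\le\eta_1^2/4,$$
if $\e_0$ is small and $S_1$ is large. Since $\|w\|_{L^q}$ is continuous, this bound holds on all of $[s_1,s_*)$, which contradicts Lemma \ref{labove}.

Thus $\cN\ge\e_0$ almost everywhere on $[S_1,s_*)$. Now let $T_0\downarrow T(x_0)$. Then $s_*\to\infty$, and we pass to the limit in the integrals of $\cN$ over compact intervals.
\end{proof}

Let $P\in\Gamma$, and choose $s_n\to\infty$ with $\|w(s_n)\|\to\lambda:=\liminf_{s\to\infty}\|w(s)\|$. On $I_n=[s_n,s_n+1]$, \eqref{upper} gives $\int_{I_n}\|w_s\|^2\to0$, hence $\|w\|\le\lambda+o(1)$. By \eqref{upper} and \eqref{GN}, we also have $|J|\le K\|w\|$ and $\int Vw^2d\mu\le K\|w\|^{2-\sigma}$. Integrating \eqref{dJ} over $I_n$ and using Lemma \ref{llow}, we find
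$$\e_0\le\int_{I_n}\cN\le K(\lambda+\lambda^{2-\sigma})+o(1).$$
Hence $\lambda\ge1/K$, and Theorem \ref{t1} is proved.\qed

\section{Proof of Theorem \ref{t2}}\label{s4}

For $(\bar x,\bar t)$ in a bounded set, let $Z_R=B(\bar x,R)\times(\bar t-R,\bar t+R)$. We first prove a space-time estimate and then remove the time average.

\begin{prop}\label{pcyl}
Assume {\rm(S)} or {\rm(C)}. If $R\le1/K$ and $\overline{Z_{8R}}\subset D\cap\{t>3\bar T/4\}$, then
$$\iint_{Z_{R/2}}\big(u^2+R^2|\partial u|^2\big)dx\,dt\le KR^{N+1}\psi(R)^2.$$
\end{prop}

In the range (S), this follows from \eqref{upper} for the vertex $(\bar x,\bar t+2R)$, since $\tau\asymp R$ and $|z|\le C$ on $Z_{R/2}$. In the next two subsections we assume (C). We put $b=-a/(p-1)>0$ and $\phi=\psi(e^{-s})=e^{(N-1)s/2}s^b$. Then $\alpha=b/s$, $m=b(b-1)/s^2$, and $k=Kk_0$ satisfies $\int_S^\infty k\le K$.

\subsection{A Lyapunov functional in the conformal case}

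Set
$$\tilde E=E+\frac{2b}{s^2}\|w\|^2,\qquad
\cD(w)=2b\Big\|w_s-\frac ws\Big\|^2+\frac{b(b+1)}{s^2}\|w\|^2\asymp\|w_s\|^2+\frac{\|w\|^2}{s^2}.$$
Lemma \ref{lid} gives
\begin{align}
\tilde E'&=-\frac{\cD}s+\int\Theta\,d\mu+\cR_1,\label{cE}\\
J'+2\tilde E&=2\|w_s\|^2+\frac{3b}{s^2}\|w\|^2+\int(Vw^2-2G)\,d\mu+\cR_2.\label{cJ}
\end{align}

\begin{lem}\label{lconf}
Let $P\in D$.

{\rm(i)} For any cut-off allowed in Lemma \ref{lid}, $|\tilde E|+\cD\to0$ along some sequence $s_n\to\infty$.

{\rm(ii)} For the cut-off $\chi$, we have $\int_{S+1}^\infty\big(s^{-1}\cD+\int|\Theta|\,d\mu\big)ds\le K$.
\end{lem}

\begin{proof}
(i) Let $w^0,G^0,E^0$ correspond to the choice $\phi=e^{(N-1)s/2}$, for which $\alpha=m=0$. The closed backward cone of $P$ is compact in $D$, so $\int G^0d\mu$ and the right-hand side of \eqref{dE} are integrable in $s$. Hence $E^0$ is bounded, and $\|w^0_s\|^2+A(w^0)+\int G^0d\mu$ is bounded along a sequence $s_n\to\infty$. By Lemma \ref{lbelow}, $\|w^0\|^2\le C_Ps$. Since $w=s^{-b}w^0$ and $G=s^{-2b}G^0$, the claim follows.

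(ii) Because $a<0$, Lemma \ref{lA2} gives the one-sided bound $\Theta\le Cs^{-2}(\log s)G$ on the whole set $\{|w|\ge s^{-j},\ t\ge\bar T/2\}$. Writing $\Theta=-|\Theta|+2\Theta_+$, we deduce from \eqref{cE} and \eqref{cJ} that
$$\tilde E'\le-\frac{3\cD}{4s}-\int|\Theta|\,d\mu+\frac{C\log s}{s^2}\int G\,d\mu+k,\qquad J'+2\tilde E\ge c\int G\,d\mu-k.$$
Since $|J|\le Cs\cD$, the functional $\cL=\tilde E-s^{-3/2}J$ satisfies, for $s\ge S$,
$$\cL'\le2s^{-3/2}\cL-\frac{\cD}{2s}-\int|\Theta|\,d\mu+2k.$$
Multiply by $e^{4/\sqrt s}$ and integrate from $s_1$ to $s_n$, with $s_1$ chosen as in Lemma \ref{llyap}. We have $\cL(s_1)\le K$, and $\cL(s_n)\to0$ by (i). This proves (ii).
\end{proof}

\subsection{Averaging over the vertex}

We now prove Proposition \ref{pcyl} in the range (C). Let $\e\in(0,1/3)$ be a small constant to be fixed, and put $r=\e R$. Consider the vertices
$$P=(x',t'+2r),\qquad|x'-\bar x|\le3R,\quad|t'-\bar t|\le2R.$$
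Let $\zeta(t)=\zeta_0((t-t')/r)$, where $\zeta_0$ is smooth and nondecreasing, equal to $0$ on $(-\infty,-1]$ and to $1$ on $[1,\infty)$.

\medskip\noindent{\bf Step 1: one vertex.}
Apply \eqref{cE} with $\zeta$ in place of $\chi$. This replaces $w$ by $\zeta w$, which vanishes for $\tau\ge3r$, and $\Theta$ by $\zeta^2\Theta$. Moreover
$$\cD(\zeta w)\le C\cD(w)+C\int_{|t-t'|\le r}w^2d\mu.$$
Integrating in $s$ and using both parts of Lemma \ref{lconf}, we bound the integral of the corresponding term $\cR_1$ from above by $K+C\int s^{-1}\int_{|t-t'|\le r}w^2d\mu\,ds$. In the variables $(x,t)$, this gives
\begin{multline}\label{flux}
\iint s^{-2b}\zeta\zeta'\Big[(T_0-t)\big(2u_t^2+uf(u)-2F(u)\big)-2u_t\,(x-x')\cdot\nabla u\Big]dx\,dt\\
\le K+C\iint s^{-2b}\Big[\frac{|u||\partial u|}r+\frac{u^2}{r^2}+\frac{u^2}{s\tau^2}\Big]dx\,dt.
\end{multline}
Both integrals are over $\{|t-t'|\le r,\ |x-x'|<T_0-t\}\subset Z_{4R}$, where $r\le T_0-t\le3r$.

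\medskip\noindent{\bf Step 2: averaging.}
Let $0\le\varphi\le1$ be supported in $B(\bar x,3R)$, equal to $1$ on $B(\bar x,2R)$, with $|\nabla\varphi|\le C/R$. Put $\omega_r=|\log r|^{-2b}$. For fixed $x,t,t'$, the following integrals over $\{x':|x-x'|<T_0-t\}$ satisfy
\begin{gather*}
\int s^{-2b}dx'\asymp r^N\omega_r,\qquad\int s^{-2b-1}\tau^{-2}dx'\le Cr^{N-2}\omega_r,\\
\Big|\int\varphi(x')s^{-2b}(x-x')\,dx'\Big|\le C\e\,r^{N+1}\omega_r.
\end{gather*}
For the second estimate, use polar coordinates $\rho=|x-x'|$, in which $\rho\,d\rho=\tau^2ds$, and recall that $N\ge2$ and $b>0$. For the third, note that $s^{-2b}(x-x')$ is odd in $x-x'$, so $\varphi(x')$ can be replaced by $\varphi(x')-\varphi(x)=O(\e)$.

Multiply \eqref{flux} by $\varphi(x')$, integrate in $x'$ and $t'$, and divide by $r^{N+1}\omega_r$. We have $uf(u)-2F(u)\ge c\,uf(u)-C$, and $\int\zeta\zeta'dt'\le\frac12$ with equality for $|t-\bar t|\le R$. Hence
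\begin{equation}\label{av}
\iint_{Z_R}\big(u_t^2+uf(u)\big)\le C\e\iint_{Z_{4R}}|\partial u|^2+\frac{C_\e}{R^2}\iint_{Z_{4R}}u^2+K_\e|\log R|^{2b}.
\end{equation}

\medskip\noindent{\bf Step 3: iteration.}
Multiplying \eqref{eq} by $u$ times the square of a cut-off gives
$$\iint_{Z_{R/2}}|\nabla u|^2\le C\iint_{Z_R}\big(u_t^2+uf(u)+R^{-2}u^2\big).$$
By Lemma \ref{lA2}(i), for every $\eta>0$,
\begin{equation}\label{u2}
R^{-2}u^2\le\eta\,uf(u)+C_\eta R^{-2}\psi(R)^2.
\end{equation}
Let $\cI(Z)=\iint_Z(|\partial u|^2+uf(u))$. Since $R^{N-1}\psi(R)^2=|\log R|^{2b}$, these two inequalities and \eqref{av} yield
\begin{equation}\label{it}
\cI(Z_{R/2})\le C\e\,\cI(Z_{4R})+K_\e|\log R|^{2b}.
\end{equation}
Only the inclusion $\overline{Z_{4R}}\subset D\cap\{t>3\bar T/4\}$ was used here.

Cover $Z_{4R}$ by $n=n(N)$ cylinders of radius $R/4$ centered in $Z_{4R}$, apply \eqref{it} to each of them with $R/2$ in place of $R$, and repeat. All the cylinders that occur lie in $Z_{8R}$. Fix $\e$ so that $Cn\e\le\frac12$. After $l$ steps,
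$$\cI(Z_{R/2})\le K\sum_{i<l}2^{-i}|\log(2^{-i}R)|^{2b}+2^{-l}\cI(Z_{8R}).$$
Since $\cI(Z_{8R})$ is finite, letting $l\to\infty$ gives $\cI(Z_{R/2})\le K|\log R|^{2b}$. Together with \eqref{u2}, this proves Proposition \ref{pcyl}.\qed

\subsection{Removing the time average}

As in \cite{MZ2}, this step rests on a critical Gagliardo--Nirenberg inequality. Under the hypotheses of Proposition \ref{pcyl}, put
$$v(y,t)=\psi(R)^{-1}u(\bar x+Ry/4,\ \bar t+Rt/4).$$
Write $B_\rho=B(0,\rho)$. Then $\|v\|_{H^1(B_2\times(-2,2))}\le K$, and $v$ solves $\partial_t^2v-\Delta v=\mathcal G'(v)$, where $\mathcal G(v)=R^2F(\psi(R)v)/(16\psi(R)^2)$. By Lemma \ref{lA2}(i), $0\le\mathcal G(v)\le C(1+|v|^{2q-2})$ if $N\ge2$, and $0\le\mathcal G(v)\le C(1+|v|^q)$ if $N=1$.

\begin{lem}\label{lfix}
We have $\int_{B_1}(v^2+|\partial v|^2)(y,0)\,dy\le K$.
\end{lem}

\begin{proof}
As in \eqref{trace}, $\|v(t)\|_{L^q(B_2)}\le K$ for $|t|\le2$. For $\xi\in C_c^\infty(B_2)$, the local energy $\int\xi^2(\frac12|\partial v|^2-\mathcal G(v))\,dy$ and its derivative $-2\int\xi v_t\nabla\xi\cdot\nabla v\,dy$ are both bounded in $L^1(-2,2)$. Hence
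\begin{equation}\label{loc}
\int\xi^2|\partial v|^2dy\le K_\xi+2\int\xi^2\mathcal G(v)\,dy,\qquad|t|\le2.
\end{equation}
This settles the case $N=1$.

Let $N\ge2$ and $v_\lambda=(|v|-\lambda)_+$. If $\xi$ is supported in $B_\rho$, then
\begin{equation}\label{cGN}
\int\xi^2v_\lambda^{2q-2}\le C\Big(\int_{B_\rho}v_\lambda^q\Big)^{2/N}\int\big(\xi^2|\nabla v|^2+|\nabla\xi|^2v^2\big).
\end{equation}
For $N\ge3$ this follows from H\"older's inequality and Sobolev's inequality for $\xi v_\lambda$. For $N=2$, apply $W^{1,1}\subset L^2$ to $\xi v_\lambda^3$.

Fix a small $\eta=\eta(N,p,a)>0$, and split $[-2,2]$ into $n\le K$ closed intervals $I$ with $q\int_I\int_{B_2}|v|^{q-1}|v_t|\le\eta$. Suppose that $\|v(t_1)\|_{H^1(B_\rho)}\le M$ for some $t_1\in I$ and $\rho\in[1+\frac1n,2]$. Since $q$ is below the Sobolev exponent, there is $\lambda=\lambda(M)$ with $\int_{B_\rho}v_\lambda^q(t_1)\le\eta$. Then $\int_{B_\rho}v_\lambda^q\le2\eta$ throughout $I$. As $\mathcal G(v)\le C_\lambda+Cv_\lambda^{2q-2}$, \eqref{cGN} allows us to absorb the last term of \eqref{loc}. Thus $(v,\partial v)(t)$ is bounded in $L^2(B_{\rho-1/n})$ for all $t\in I$, in terms of $M$ and $K$.

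Start from a time at which $\|v\|_{H^1(B_2)}\le K$. After at most $n$ such steps we reach $t=0$.
\end{proof}

We can now conclude. If $|\bar x-x_0|\le\vartheta r$, then $T(\bar x)-t\ge(1-\vartheta)r$. So Proposition \ref{pcyl} and Lemma \ref{lfix} apply at $(\bar x,t)$ with $R=(1-\vartheta)r/20$. Summing over a bounded number of balls $B(\bar x,R/4)$ gives \eqref{main2}. Under \eqref{nonchar}, we have $T(\bar x)-t\ge(1-\delta_0)r$ on all of $B(x_0,r)$, and the same argument applies. This proves Theorem \ref{t2}.\qed

\section{Proof of Theorem \ref{t3}}\label{s5}

We assume (L) and put
$$\gamma=\frac2{a-2},\qquad\Lambda(\tau)=\big((a-2)\tau\big)^{-\gamma},\qquad\text{so that}\quad-\frac{d\Lambda}{d\tau}=2\Lambda^{a/2}=\frac{\gamma\Lambda}\tau.$$
The function $U=\chi u$ solves $\partial_t^2U-\Delta U=f(U)+\mathcal S$, where $\mathcal S$ is supported in $\{t\le\bar T/2\}$. Since $f(u)\in L^2_{loc}(D)$, we have $\int\|\mathcal S\|^2\tau^Nd\tau\le K$. If $\lambda(\tau)\ge1$ and $|\lambda'|\le C\lambda/\tau$, the linear energy
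$$X(\tau)=\|\partial_\tau U\|^2+\tau^{-2}\|\nabla_\HH U\|^2+\lambda^2\|U\|^2$$
is locally absolutely continuous for $\tau>\tau_*$, in the sense of Lemma \ref{lid}, and
\begin{equation}\label{lin}
-\frac{dX}{d\tau}\le\frac C\tau X+2\|\partial_\tau U\|\big(\lambda^2\|U\|+\|f(U)\|+\|\mathcal S\|\big).
\end{equation}

\subsection{A sharp upper bound}

Fix $\theta\in(0,1)$ so close to $1$ that $\theta_1:=((\gamma+1)\theta-1)/\gamma>(3-a)_+$. This is possible because $a>2$.

\begin{prop}\label{pup}
For every vertex $P\in\overline D$ and $0<h\le1$,
$$\iint_{\{t\ge0,\ \tau(\cdot,P)>h\}}\big(u^2+|\partial u|^2\big)dx\,dt\le\exp\big(\Lambda(h)+K\Lambda(h)^\theta\big).$$
\end{prop}

\begin{proof}
By monotone convergence we may assume $P\in D$. Fix $s_0$ such that $e^{-s_0}>T_0$ for all vertices; then $w$ vanishes near $s=s_0$. For a large parameter $B$ and $s\ge s_0$, let
$$Y=\Lambda+B\Lambda^\theta,\qquad\phi=e^{Y/2},\qquad M(B)=\operatorname*{ess\,sup}_{s\ge s_0}Y^{-a-1}\cN,$$
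where $\Lambda=\Lambda(e^{-s})$. Note that $Y\ge B/K$ and $\tau^{-1}\le CY^{1/\gamma}$.

Since $P\in D$, $f(U)$ is square integrable in the cone, and \eqref{lin} with $\lambda=1$ gives $X\le C_P\tau^{-C}$. As $\phi$ grows faster than any power of $1/\tau$, it follows that $E\to0$ as $s\to\infty$, that $M(B)$ is finite and continuous in $B$, and that $M(B)\to0$ as $B\to\infty$. We shall find $B_0$, independent of $P$, such that
\begin{equation}\label{boot}
B\ge B_0\ \text{ and }\ M(B)\le1\quad\Longrightarrow\quad M(B)\le\tfrac12.
\end{equation}
Then $M(B_0)\le\frac12$ by continuity. The proposition follows, since returning to the variables $(x,t)$ costs only powers of $Y$.

Assume $M(B)\le1$. For a large $j=j(N,a)$, let
$$\mathcal A=\{z:\ t\ge\bar T/2,\ Y^{-j}\le w^2\le Y^j\}.$$
We claim that
\begin{equation}\label{bad}
\int_{\HH^N\setminus\mathcal A}Y^2(1+V)w^2d\mu\le\frac KY.
\end{equation}
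On $\{t\le\bar T/2\}$ this follows from \eqref{trace2} and the factor $e^{-Y}$ in $w^2$. Where $t\ge\bar T/2$ and $w^2<Y^{-j}$, use $V\le KY^a$ and $\mu(\Sigma_\tau)\le K\tau^{-N}$. Where $t\ge\bar T/2$ and $w^2>Y^j$, we have $V\le KY^a|w|^\eta$ for a small fixed $\eta>0$, and
$$\int_{w^2>Y^j}|w|^{2+\eta}d\mu\le CY^{-j\eta/2}\cN^{1+\eta}\le CY^{-j\eta/2+(a+1)(1+\eta)}.$$
This proves \eqref{bad}.

On $\mathcal A$ we have $\log u^2=Y+O(\log Y)$. Moreover $\beta=Y'/2$, $\frac12m'=\frac14Y'Y''+O(Y)$ and $\tau^2Y^{a-2}\ge\tau^2\Lambda^{a-2}=\gamma^2/4$. By Lemma \ref{lA1}, on $\mathcal A$,
$$\frac{m'}2+\frac\Theta{w^2}=\frac14Y'Y''+\tau^2Y^{a-1}\Big(Y-\frac a2Y'+O(\log Y)\Big).$$
Write $Y=\Lambda(1+\xi)$ with $\xi=B\Lambda^{\theta-1}$. Since $a\gamma/2=\gamma+1$,
$$\frac14Y'Y''\le\frac{\gamma^3}4Y^2=\tau^2Y^{a-1}\gamma\Lambda(1+\xi)^{3-a},\qquad Y-\frac a2Y'=-\gamma\Lambda(1+\theta_1\xi).$$
Also $(1+\xi)^{3-a}\le1+(3-a)_+\xi$. By the choice of $\theta$, for $B_0$ large we get
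$$\frac{m'}2+\frac\Theta{w^2}\le\tau^2Y^{a-1}\big(-cB\Lambda^\theta+C\log Y\big)\le-1\quad\text{on }\mathcal A.$$
We may also assume $2\alpha\ge1$. Then \eqref{dE}, \eqref{k0} and \eqref{bad} give
$$E'\le-\|w_s\|^2-\|w\|^2+KY^{-1}+KYk_0.$$
For $B_0$ large, the integral of the last two terms over $[s_0,\infty)$ is at most $1$. Since $E$ vanishes at $s_0$ and at infinity, we obtain $E\le1$ and $\int(\|w_s\|^2+\|w\|^2)ds\le1$. In particular $\|w\|\le1$. Using \eqref{bad} again, and $V\le KY^a$ on $\mathcal A$, we conclude that
$$\cN\le2E+C\|w\|^2+C\int Vw^2d\mu\le KY^a\le\tfrac12Y^{a+1}.$$
This proves \eqref{boot}.
\end{proof}

\subsection{Backward propagation of large values}

Fix $0<\kappa<\min(\frac12,\gamma(1-\theta))$. As $h\to0$,
\begin{equation}\label{gap}
\Lambda(h)^\theta+|\log h|=o\big(h^\kappa\Lambda(h)\big).
\end{equation}
We say that a point $Q$ is \emph{$h$-large} if
$$\iint_{D\cap B(Q,h^4)}\big(u^2+|\partial u|^2\big)dx\,dt\ge e^{\Lambda(h)},$$
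where $B(Q,h^4)$ is a Euclidean ball of $\R^{N+1}$. All points below lie in a fixed bounded set, and $h\le h_*$ with $h_*=1/K$ small. In particular, $h$-large points lie in $\{t>3\bar T/4\}$. We shall often use the fact that $\tau(Q,P)^2$ is locally Lipschitz in $(Q,P)$.

\begin{lem}\label{llarge}
{\rm(i)} If $Q$ is $h$-large, then $\tau(Q,P)\le h+h^{1+\kappa}$ for every vertex $P\in\overline D$.

{\rm(ii)} Let $P_0\in\Gamma$. Suppose that either
\begin{itemize}
\item[\rm(a)] $h'=0$ and $Q=P_0$, or
\item[\rm(b)] $h'=h/2$, $Q$ is $h'$-large and $\tau(Q,P_0)\ge h/4$.
\end{itemize}
Then there is an $h$-large point $Q'$ with $\tau(Q',Q)\ge h-h'-4h^{1+\kappa}$.
\end{lem}

\begin{proof}
(i) Otherwise $B(Q,h^4)\subset\{\tau(\cdot,P)>h+\frac12h^{1+\kappa}\}$, and Proposition \ref{pup} with \eqref{gap} shows that $Q$ is not $h$-large.

(ii) Put $\e=h^\kappa$ and $\tau_1=h-h'-3\e h$, and take the vertex $P=Q+(0,h^3)$. In case (a), $h^3\le\tau_*\le Kh^{3/2}$. In case (b), $P$ lies in the backward cone of $P_0$, so $\tau_*=0$. It suffices to find an $h$-large point $Q'$ in the set
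$$\{t\ge0,\ \tau_1\le\tau(\cdot,P)\le\tau_1+h^2\}\subset D,$$
because then $\tau(Q',Q)\ge\tau_1-Kh^2$. Suppose that there is none.

For $h^3/2\le\tau\le\tau_1+h^2$ and a large $j=j(N,a)$, define
$$y(\tau)=\Lambda\big(h'+\e h+(1+\e)\tau\big),\qquad\Omega^2=h^{-j}e^y,\qquad\lambda^2=L(\Omega).$$
The argument of $\Lambda$ lies between $\e h$ and $h-\e h/2$. Hence
$$(1+c\e)\Lambda(h)\le y\le h^{-C}.$$
We have $|\lambda'|\le C\lambda/\tau$, and by \eqref{gap},
$$2\lambda=2y^{a/2}(1+o(\e))\le2(1+\e)y^{a/2}=-y'.$$
Cover the set above by at most $h^{-C}$ balls of radius $h^4$ centered in it. By Fubini's theorem, there is $\tau_2\in[\tau_1,\tau_1+h^2]$ with $X(\tau_2)\le h^{-C}e^{\Lambda(h)}$.

We now let $\tau$ decrease from $\tau_2$. Fix a small $\eta>0$; the function $L(v)v^{-\eta}$ decreases for $v\ge\Omega$. As long as $X\le e^y$, Sobolev's inequality gives
$$\int_{|U|>\Omega}f(U)^2d\mu\le\lambda^4\Omega^{-2\eta}\int|U|^{2+2\eta}d\mu\le C\lambda^4h^{j\eta}X\le X.$$
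Thus $\|f(U)\|\le\lambda^2\|U\|+X^{1/2}$, and \eqref{lin} becomes
$$-X'\le(2\lambda+C/\tau)X+\|\mathcal S\|^2.$$
By Gronwall's lemma and \eqref{gap},
$$e^{-y}X\le h^{-C}\big(e^{-c\e\Lambda(h)}+Ke^{-\Lambda(h)}\big)\le\tfrac12.$$
By continuity, $X\le e^y\le\exp\Lambda(h'+\e h)$ for all $\tau$ with $\max(\tau_*,h^3/2)<\tau\le\tau_2$.

In case (a), this contradicts Lemma \ref{labove}. In case (b), the ball $B(Q,h'^4)$ lies in $\{h^3/2<\tau<2h^3\}$. The integral of $u^2+|\partial u|^2$ over it is then at most $h^{-C}\exp\Lambda(h'+\e h)<e^{\Lambda(h')}$, although $Q$ is $h'$-large.
\end{proof}

\subsection{The shape of the blow-up graph}

For $|d|<1$, let $\n(d)=(1-|d|^2)^{-1/2}(d,1)\in\R^N\times\R$. Put $\nu=\kappa/(2+\kappa)$.

\begin{prop}\label{pgeo}
Let $R_0>0$. There is $\delta_1<1$ such that, for $|x_0|\le R_0$ and $0<h\le h_*$, one can find $d=d(x_0,h)$ with $|d|\le\delta_1$ and the following properties.

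{\rm(i)} The point $(x_0,T(x_0))-\tau\n(d)$ is $h$-large for some $\tau=h+O(h^{1+\kappa})$.

{\rm(ii)} For all $x\in\R^N$,
\begin{equation}\label{semi}
T(x)\le T(x_0)+d\cdot(x-x_0)+K(|x-x_0|+h)^{1+\nu}.
\end{equation}
\end{prop}

\begin{proof}
Let $P_0=(x_0,T(x_0))$ and $h_i=2^ih$ for $0\le i\le n$, where $h_*/2<h_n\le h_*$. We apply Lemma \ref{llarge}(ii) once in case (a) and then repeatedly in case (b). This gives $h_i$-large points $Q_i$ with
$$\tau(Q_0,P_0)\ge h-4h^{1+\kappa},\qquad\tau(Q_{i+1},Q_i)\ge h_i-4h_{i+1}^{1+\kappa}.$$
At each step, the reverse triangle inequality and Lemma \ref{llarge}(i) show that $\tau_i=\tau(Q_i,P_0)$ satisfies
$$h_i-8h_i^{1+\kappa}\le\tau_i\le h_i+h_i^{1+\kappa},$$
so the induction can continue.

Write $P_0-Q_i=\tau_i\n(d_i)$, and let $\rho_i$ be the hyperbolic distance between $\n(d_i)$ and $\n(d_{i+1})$. The identity
$$\tau(Q_{i+1},Q_i)^2=(\tau_{i+1}-\tau_i)^2-2\tau_i\tau_{i+1}(\cosh\rho_i-1)$$
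gives $\rho_i\le Ch_i^{\kappa/2}$. Since $Q_n\in\{t\ge0\}$ and $\tau_n\ge h_*/4$, we have $|\n(d_n)|\le K$. Summing the $\rho_i$, we find $\delta_1<1$, independent of $h$ and $x_0$, with
$$|d_i|\le\delta_1,\qquad|d_i-d_0|\le Kh_i^{\kappa/2}.$$
Set $d=d_0$. Then (i) holds.

For (ii), write $Q_i=(\xi_i,t_i)$ and let $|x-x_0|\le1$. Lemma \ref{llarge}(i), with $P=(x,T(x))$, gives
$$T(x)\le t_i+\sqrt{\tau_i^2+|x-\xi_i|^2}+Ch_i^{1+\kappa}.$$
The function $t_i+\sqrt{\tau_i^2+|x-\xi_i|^2}$ has value $T(x_0)$ and gradient $d_i$ at $x_0$, and its Hessian is at most $1/\tau_i$. With $\rho=|x-x_0|+h$, we obtain
$$T(x)\le T(x_0)+d\cdot(x-x_0)+K\big(h_i^{\kappa/2}\rho+\rho^2/h_i+h_i^{1+\kappa}\big).$$
If $\rho^{2/(2+\kappa)}\le h_*$, choose $i$ with $h_i\asymp\rho^{2/(2+\kappa)}$ to get \eqref{semi}. For larger $\rho$, \eqref{semi} holds because $T$ is $1$-Lipschitz.
\end{proof}

Let $h\to0$ in \eqref{semi}, along a sequence for which $d(x_0,h)$ converges. We see that at every point of $B(0,R_0)$, the upper Dini derivative of $T$ in every unit direction is at most $\delta_1$. Hence $T$ is $\delta_1$-Lipschitz on this ball. This proves Theorem \ref{t3}(i).

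\subsection{The exact rate}

Fix $x_0$, and let $\delta$ be as in Theorem \ref{t3}(ii). By \eqref{semi}, any limit point $d$ of $d(x,h)$ as $(x,h)\to(x_0,0)$ satisfies
\begin{equation}\label{sup}
T(x)\le T(x_0)+d\cdot(x-x_0)+o(|x-x_0|),\qquad\text{and therefore}\quad|d|\le\delta.
\end{equation}
In particular $\delta\ge0$, and $\delta<1$ by part (i). Set
$$c_\delta=\sqrt{\frac{1-\delta}{1+\delta}},\qquad\cE(t)=\int_{B(x_0,T(x_0)-t)}\big(u^2+|\partial u|^2\big)(x,t)\,dx.$$
We must show that $\log\cE(t)\sim\Lambda(c_\delta r)$ as $r=T(x_0)-t\to0$.

\medskip\noindent{\bf Step 1: the upper bound.}
Let $\delta<\delta'<1$ and $Q=(x_0+r\xi,t)$ with $|\xi|\le1$. For small $r$, the point
$$P=Q+\frac r{1+\delta'}(-\delta'\xi,1)=\Big(x_0+\frac{r\xi}{1+\delta'},\ T(x_0)-\frac{\delta'r}{1+\delta'}\Big)$$
belongs to $\overline D$, and $\tau(Q,P)\ge c_{\delta'}r$. By Proposition \ref{pup},
$$\|u\|_{H^1(B(Q,r^4))}^2\le\exp\big((1+o(1))\Lambda(c_{\delta'}r)\big),$$
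uniformly in $\xi$. Apply the linear energy inequality to $u$ times a cut-off supported in this ball. By Sobolev's inequality and $|f(u)|\le C_\eta(1+|u|^{1+\eta})$, the $L^2$ norm of $(u,\partial u)(t)$ on $B(x_0+r\xi,r^4/2)$ is at most
$$C_\eta r^{-C}\big(1+\|u\|_{H^1(B(Q,r^4))}\big)^{1+\eta}$$
for small $\eta>0$. Sum over $r^{-C}$ balls, and then let $\eta\to0$ and $\delta'\to\delta$. We get
\begin{equation}\label{ub}
\log(1+\cE(t))\le(1+o(1))\Lambda(c_\delta r).
\end{equation}

\medskip\noindent{\bf Step 2: the steepest direction.}
Take $x_n\to x_0$ realizing the upper limit $\delta$, with $(x_n-x_0)/|x_n-x_0|\to e$, and take any $0<h_n=O(|x_n-x_0|)$. Apply \eqref{semi} at $x_n$, with $x=x_0$. It shows that every limit point $d$ of $d(x_n,h_n)$ satisfies $-d\cdot e\ge\delta$. By \eqref{sup}, $d=-\delta e$.

Using \eqref{sup} again and the definition of $\delta$, we deduce that
$$T(x_0+\rho e)=T(x_0)-\delta\rho+o(\rho)\quad\text{as }\rho\to0^+.$$
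The preceding argument therefore applies along this ray. It gives $d(x_0+\rho e,h)\to-\delta e$ as $\rho\to0^+$ with $h=O(\rho)$.

\medskip\noindent{\bf Step 3: the lower bound.}
For small $\eta>0$, define $\sigma,g=\frac1{1+\delta}+O(\eta)$ by
$$\delta\sigma+g=1-\eta,\qquad\sigma+\delta g=1-2\eta.$$
Let $h=gr\sqrt{1-\delta^2}=(c_\delta+O(\eta))r$. By Step 2 and Proposition \ref{pgeo}(i) at $x_0+\sigma re$, there is an $h$-large point
$$Q=\big(x_0+(1-2\eta)re,\ T(x_0)-(1-\eta)r\big)+o(r).$$
For small $r$, the ball $B(Q,h^4)$ lies in the backward cone of $(x_0,T(x_0))$, between the times $t$ and $t+2\eta r$. Hence $\cE(t')\ge e^{\Lambda(h)}$ for some $t'\in[t,t+2\eta r]$.

It remains to compare $\cE(t')$ with $\cE(t)$. Let $\Omega=\exp(K\Lambda(r))$, with $K$ large and independent of $\eta$. By \eqref{ub} and Sobolev's inequality, $f(u)\mathbf 1_{|u|>\Omega}$ has $L^2$ norm at most $1$ on each section of the cone between $t$ and $t'$. Put $\lambda=L(\Omega)^{1/2}\le K\Lambda(r)/r$. The energy inequality for $\int(|\partial u|^2+\lambda^2u^2)\,dx$ on these sections gives
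$$\cE(t')\le\lambda^2(1+\cE(t))\,e^{3\lambda(t'-t)}.$$
Therefore
$$\log(1+\cE(t))\ge\Lambda(h)-K\eta\Lambda(r)-2\log\lambda.$$
Divide by $\Lambda(r)$, let $r\to0$, and then let $\eta\to0$. Together with \eqref{ub}, this proves \eqref{main3} and completes the proof of Theorem \ref{t3}.\qed

\appendix
\section{Estimates on the nonlinearity}

The following expansions are of the same kind as those in \cite[Appendix A]{HZ1}.

\begin{lem}\label{lA1}
Let $p\ge1$. Then $F(u)\asymp uf(u)$ on $\R$. As $\ell=\log u^2\to\infty$,
$$uf(u)=|u|^{p+1}\ell^a\big(1+O(\ell^{-2})\big),\qquad
F(u)=\frac{|u|^{p+1}\ell^a}{p+1}\Big(1-\frac{2a}{(p+1)\ell}+O(\ell^{-2})\Big).$$
\end{lem}

\begin{proof}
The first expansion is immediate, and the second follows from two integrations by parts. The quotient $uf(u)/F(u)$ is positive and continuous for $u\neq0$, and it tends to $p+1$ at zero and at infinity.
\end{proof}

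\begin{lem}\label{lA2}
Let $p>1$, $\phi=\psi(e^{-s})$ and $u=\phi w$, and define $V,G,\Theta$ as in Section \ref{s2} with $\chi=1$. Let $j$ be large and $s\ge S(j)$.

{\rm(i)} If $|w|\le1$, then $V\le C|w|^{(p-1)/2}$. In particular, $V\le s^{-4}$ if $|w|\le s^{-j}$. If $|w|\ge1$, then $c|w|^{(p-1)/2}\le V\le C_\eta|w|^{p-1+\eta}$ for every $\eta>0$, and $\eta=0$ is allowed when $a\le0$.

{\rm(ii)} If $|w|\ge s^{-j}$, then $\log|u|\ge\log\phi-j\log s\ge cs$, and
$$Vw^2=\big(p+1+O(s^{-1})\big)G,\qquad
\Theta=\beta G\Big(\frac a{\log\phi}-\frac a{\log|u|}+O\Big(\frac{\log s}{s^2}\Big)\Big).$$
\end{lem}

\begin{proof}
(i) We have $V=|w|^{p-1}\varrho^a$, where $\varrho=s^{-1}\log(2+\phi^2w^2)$. If $|w|\ge\phi^{-1/2}$, then $c\le\varrho\le C\log(2+w^2)$. If $|w|\le\phi^{-1/2}$, then $\varrho^a\le Cs^{|a|}\le C|w|^{-(p-1)/2}$. The estimates follow.

(ii) By Lemma \ref{lA1},
$$\frac{Vw^2}G=\frac{uf(u)}{F(u)}=p+1+\frac a{\log|u|}+O(s^{-2}).$$
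On the other hand, $\beta=\frac2{p-1}(1-\frac a{2s})$ and $\log\phi=\frac{2s}{p-1}+O(\log s)$, so
$$2+\frac2\beta=p+1+\frac a{\log\phi}+O\Big(\frac{\log s}{s^2}\Big).$$
It remains to write $\Theta=\beta G\,(2+2/\beta-Vw^2/G)$.
\end{proof}

\end{document}
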